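\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\<{\langle}
\def\>{\rangle}
\def\geqs{\geqslant}
\def\leqs{\leqslant}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sinf{S_\infty}

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}
\title{Unit Vector Fields on Hyperbolic Space as Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A unit vector field on a Riemannian manifold is a map into the unit tangent bundle, which carries the Sasaki metric. It is shown that on real hyperbolic space of any dimension $n\geqs2$ this map is never harmonic, a fact previously established for $n=3$ by Perrone. The same therefore holds on every complete manifold of constant negative curvature. The proof rests on a characterisation of the horospherical fields among analytic geodesic fields. On spheres of any odd dimension, three conditions are then given, each of which forces a unit field that is a harmonic map to be a Hopf field.
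\end{abstract}

\maketitle

\section{Introduction}

Suppose $(M,g)$ is a Riemannian manifold of dimension $n\geqs2$, carrying a smooth vector field $V$ of unit length. When the unit tangent bundle $UM$ is given the Sasaki metric \cite{Sas}, the energy of $V\colon M\to UM$ leads to two variational problems. If $V$ is varied only through unit fields, the critical points are the solutions of:
\begin{equation}
\nabla^*\nabla V=|\nabla V|^2V,
\label{vert}
\end{equation}
where $\nabla^*\nabla=-\trace\nabla^2$; see \cite{Wie,Wood}. These are the {\sl harmonic sections\/} of $UM$. If $V$ is varied through arbitrary maps into $UM$, the horizontal part of the tension field must vanish too:
\begin{equation}
\textstyle\sum_iR(V,\nabla_{E_i}V)E_i=0,
\label{hor}
\end{equation}
where $R$ is the curvature tensor and $\{E_i\}$ is an orthonormal frame. Thus $V$ is a {\sl harmonic map\/} precisely when \eqref{vert} and \eqref{hor} both hold \cite{HY,Gil}.

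Han and Yim \cite{HY} showed that the Hopf fields on odd-dimensional spheres are harmonic maps, and that on $S^3$ there are no others. They conjectured that the same uniqueness holds in every odd dimension. The three-dimensional theorem has since been revisited in \cite{GG,Per,FMS}. In particular, Perrone \cite{Per} extended it to $3$-manifolds of any non-zero constant curvature, and deduced that no unit field on the hyperbolic space $H^3$ is a harmonic map. This leaves the existence problem for $H^n$ in general, which as far as we know has remained open; for an account of the subject see \cite{DP}. There is no topological obstruction to be found, since $H^n$ is contractible, and no shortage of harmonic sections, since the gradient of any Busemann function solves \eqref{vert}. Moreover the problem imposes no bound on $\nabla V$, so integration by parts is not available.

In this paper we solve the problem in all dimensions: {\sl no unit vector field on $H^n$ is a harmonic map\/} (Theorem \ref{thmmain}). Nothing is assumed about symmetry, or about behaviour at infinity.

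On a space form of non-zero curvature, equation \eqref{hor} says that the flow of $V$ runs along geodesics and preserves volume. In Section \ref{secgeod} we recall how this determines the eigenvalues of $\nabla V$, and then observe that \eqref{vert} makes $|\nabla V|$ a first integral of the flow. On hyperbolic space a non-trivial Jordan block would grow exponentially along the flow, so $\nabla V$ must restrict to an involution of $V^\perp$ with trace zero. In Section \ref{sechoro} we classify the analytic geodesic fields on $H^n$ whose derivative is an involution of $V^\perp$. If both eigenvalues occur, then a study of the endpoints of the integral curves produces a geodesic that $V$ would have to traverse in both directions. Only the horospherical fields survive, and these do not preserve volume. Finally, in Section \ref{sechopf} we see how much of the argument carries over to spheres. There the flow is periodic, and we are unable to exclude Jordan blocks, so the Han--Yim conjecture is not settled here. We do prove it, in every odd dimension, under any one of three additional hypotheses: that $\nabla V$ is semisimple on some open set, that the inner product of $V$ with some Killing field is non-negative and not identically zero, or that $V$ is tangent to a great sphere of codimension two.

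Several of the tools are familiar from the theory of geodesic foliations. Volume-preserving great circle flows were studied by Gluck and Gu \cite{GG}, and the description of a great circle fibration by a submanifold of the Grassmannian comes from \cite{GWY}. For geodesic foliations of hyperbolic space, and their endpoint maps, we refer to Godoy and Salvai \cite{GS}; obstructions on compact hyperbolic manifolds were found by Zeghib \cite{Zeg}.

\section{Geodesic Fields}\label{secgeod}

From now on $M$ is either $S^n$ or $H^n$, and $\e=\pm1$ is its sectional curvature. We realise $M$ inside $\R^{n+1}$, with inner product:
$$
\<x,y\>=x_1y_1+\cdots+x_ny_n+\e\,x_{n+1}y_{n+1},
$$
as the quadric $\<x,x\>=\e$, keeping only the sheet $x_{n+1}>0$ when $\e=-1$. A vector field on $M$ is then an $\R^{n+1}$-valued function, whose differential and covariant derivative are related by:
\begin{equation}
dV(X)=\nabla_XV-\e\<X,V\>x,
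\quad\text{for all $X\in T_xM$.}
\label{gauss}
\end{equation}
Since $R(X,Y)Z=\e(\<Y,Z\>X-\<X,Z\>Y)$, the left hand side of \eqref{hor} is:
$$
\e\bigl((\Div V)V-\nabla_VV\bigr).
$$
For a unit field these two terms are orthogonal, so \eqref{hor} is equivalent to:
\begin{equation}
\nabla_VV=0,
\qquad
\Div V=0.
\label{horsplit}
\end{equation}

A unit field on $M$ with $\nabla_VV=0$ will be called a {\sl geodesic field.} Let $V$ be such a field, and let $E_x\subset\R^{n+1}$ be the orthogonal complement of the plane spanned by $x$ and $V(x)$. This is a Euclidean space of dimension $n-1$. By \eqref{gauss} there is an endomorphism:
$$
A=A_x\colon E_x\to E_x,
\qquad
AX=\nabla_XV=dV(X),
$$
and $|\nabla V|=|A|$, the Hilbert--Schmidt norm. We do not assume that $A$ is symmetric.

Write $(c,s)=(\cos t,\sin t)$ if $\e=1$, and $(c,s)=(\cosh t,\sinh t)$ if $\e=-1$. The flow $\phi_t$ of $V$ satisfies:
\begin{equation}
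\phi_t(x)=c\,x+s\,V(x),
\qquad
V(\phi_t(x))=-\e s\,x+c\,V(x),
\label{flow}
\end{equation}
for all $t\in\R$. In particular $E_{\phi_t(x)}=E_x$, so the endomorphisms $A(t)=A_{\phi_t(x)}$ all act on the same Euclidean space. Differentiating \eqref{flow} along $X\in E_x$ gives:
\begin{equation}
d\phi_t(X)=(c+sA)X,
\label{jacobi}
\end{equation}
together with:
\begin{equation}
A(t)\,(c+sA)=cA-\e s.
\label{evolve}
\end{equation}

\begin{lemma}\label{lemspec}
Let $V$ be a geodesic field on $M$ with $\Div V=0$. Then $n=2r+1$ is odd, and at every point the characteristic polynomial of $A$ is $(\lambda^2+\e)^r$.
\end{lemma}

\begin{proof}
The flow preserves both the volume form and $V$, so by \eqref{jacobi}:
$$
\det(c+sA)=1.
$$
Put $\tau=s/c$ for $t$ near $0$. Since $c^2+\e s^2=1$ we obtain:
$$
\det(1+\tau A)^2=(1+\e\tau^2)^{n-1}.
$$
This holds on an interval, and is therefore an identity of polynomials in $\tau$. The roots of $1+\e\tau^2$ are simple, so $n-1$ is even, say $n-1=2r$. Comparing constant terms, $\det(1+\tau A)=(1+\e\tau^2)^r$, which is equivalent to the assertion.
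\end{proof}

So far only \eqref{hor} has been used. We now extract two consequences of \eqref{vert}.

\begin{lemma}\label{lemint}
Let $V$ be a unit field on $M$ that is a harmonic map. Then $V$ is real analytic, and $|A|$ is constant along each integral curve of $V$.
\end{lemma}

\begin{proof}
In analytic coordinates \eqref{vert} is an analytic elliptic system for the components of $V$, and smooth solutions of such systems are analytic \cite{Mor}.

Identify vector fields with $1$-forms. The Hodge Laplacian of $M$ is then given by $\nabla^*\nabla+\e(n-1)$, and it commutes with the codifferential. Hence $\nabla^*\nabla$ takes divergence-free fields to divergence-free fields. By \eqref{vert} and \eqref{horsplit}:
$$
0=\Div(\nabla^*\nabla V)=\Div(|A|^2V)=d(|A|^2)(V),
$$
as required.
\end{proof}

On hyperbolic space the eigenvalues in Lemma \ref{lemspec} are real, and this allows the first integral of Lemma \ref{lemint} to be exploited.

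\begin{prop}\label{propinv}
Let $V$ be a unit field on $H^n$ that is a harmonic map. Then $A^2=1$ everywhere.
\end{prop}

\begin{proof}
By \eqref{horsplit} and Lemma \ref{lemspec} the only eigenvalues of $A$ are $\pm1$. If $A_x^{\,2}\neq1$ at some point $x$, then $A_x$ has a non-trivial Jordan block. So there exist $\lambda=\pm1$ and non-zero vectors $X,Y\in E_x$ with:
$$
AX=\lambda X,
\qquad
AY=\lambda Y+X.
$$
Note that $c+\lambda s=e^{\lambda t}$. Applying \eqref{evolve} to $X$ yields $A(t)X=\lambda X$, and applying it to $Y$ then yields:
$$
e^{\lambda t}A(t)Y+\lambda s\,X=\lambda e^{\lambda t}\,Y+c\,X.
$$
Since $c-\lambda s=e^{-\lambda t}$, this rearranges to:
$$
A(t)Y=\lambda Y+e^{-2\lambda t}X.
$$
The right hand side is unbounded as $t$ ranges over $\R$, whereas $|A(t)|$ is constant by Lemma \ref{lemint}. This is a contradiction.
\end{proof}

\section{Horospherical Fields}\label{sechoro}

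In this section $M=H^n$. Let $b$ be a future-pointing null vector, and define a positive function on $H^n$ by $\beta(x)=-\<b,x\>$. Its logarithmic gradient is:
\begin{equation}
V_b(x)=x-b/\beta(x).
\label{horo}
\end{equation}
We call $\pm V_b$ the {\sl horospherical fields\/} determined by $b$. They are the unit normal fields of the horospheres $\beta=\text{const}$. From \eqref{gauss}:
$$
\nabla_XV_b=X-\<X,V_b\>V_b,
$$
so $V_b$ is a geodesic field with $A=1$. A second differentiation gives:
$$
\nabla^*\nabla V_b=(n-1)V_b=|\nabla V_b|^2\,V_b.
$$
Horospherical fields are therefore harmonic sections of $UM$. They are not harmonic maps, because $\Div V_b=n-1$.

Now let $V$ be any analytic geodesic field on $H^n$ with $A^2=1$. There is a splitting $E=E^+\oplus E^-$, not necessarily orthogonal, into the eigenbundles of $A$ for the eigenvalues $\pm1$. Their ranks $k$ and $l$ are constant, because $k-l=\trace A$ is continuous. Define:
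$$
\xi(x)=x+V(x),
\qquad
\eta(x)=x-V(x).
$$
These are future-pointing null vectors, with $\<\xi,x\>=\<\eta,x\>=-1$, and by \eqref{flow}:
\begin{equation}
\xi\circ\phi_t=e^t\xi,
\qquad
\eta\circ\phi_t=e^{-t}\eta.
\label{scale}
\end{equation}
Their differentials are given, for $X\in E$, by:
\begin{equation}
\begin{aligned}
d\xi(V)&=\xi, &\qquad d\xi(X)&=X+AX,\\
d\eta(V)&=-\eta, &\qquad d\eta(X)&=X-AX.
\end{aligned}
\label{diffs}
\end{equation}
Let $\Sinf$ be the sphere at infinity, regarded as the compact analytic manifold of null lines in $\R^{n+1}$. The {\sl endpoint maps\/} of $V$ are the analytic maps:
$$
p=[\xi]\colon H^n\to\Sinf,
\qquad
q=[\eta]\colon H^n\to\Sinf.
$$
Thus the integral curve through $x$ runs from $q(x)$ to $p(x)$. Since $E$ contains no non-zero null vector, it follows from \eqref{diffs} that:
\begin{equation}
\ker dp=\R V\oplus E^-,
\qquad
\ker dq=\R V\oplus E^+.
\label{kernels}
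\end{equation}
So $p$ has constant rank $k$, and $q$ has constant rank $l$. For $w\in q(H^n)$ define:
$$
L_w=p\bigl(q^{-1}(w)\bigr).
$$
Then $z\in L_w$ if and only if the oriented geodesic from $w$ to $z$ is an integral curve of $V$. In what follows all submanifolds are embedded and without boundary, and ``closed'' means closed as a subset.

\begin{lemma}\label{lemleaf}
Suppose $k\geqs1$. For each $w\in q(H^n)$ the set $L_w$ is a closed analytic $k$-dimensional submanifold of $\Sinf\setminus\{w\}$, and none of its components is compact.
\end{lemma}

\begin{proof}
Write $w=[b]$ with $b$ future-pointing, and put $N=\eta^{-1}(b)$. By \eqref{diffs} the analytic map $\eta\colon H^n\to\R^{n+1}$ has constant rank, and $\ker d\eta=E^+$. So $N$ is a closed analytic $k$-dimensional submanifold of $H^n$, with $T_xN=E^+_x$. It lies in the horosphere:
$$
\Sigma=\{x\in H^n:\<b,x\>=-1\}.
$$
By \eqref{scale}, every integral curve issuing from $w$ meets $N$, hence $L_w=p(N)$. On $N$ we have $p(x)=[2x-b]$. Now $x\mapsto[2x-b]$ is an analytic diffeomorphism from $\Sigma$ onto $\Sinf\setminus\{w\}$; its inverse sends $[\zeta]$ to $(\zeta+b)/2$, where $\zeta$ is scaled so that $\<\zeta,b\>=-2$. This proves the first assertion, and shows that $L_w$ is diffeomorphic to $N$.

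Let $N_0$ be a component of $N$. For $x\in N_0$ it follows from \eqref{diffs} that:
$$
\im d\eta_x=\R b\oplus E^-_x.
$$
By the constant rank theorem, $\eta$ maps some neighbourhood of $x$ submersively onto a submanifold of $\R^{n+1}$. At every point of $N_0$ in this neighbourhood, the image of $d\eta$ is the tangent space of that submanifold at $b$. So the image of $d\eta$ is locally constant on $N_0$, and is therefore a fixed subspace $U\subset\R^{n+1}$. Since $b^\perp=\R b\oplus E_x$ we have:
\begin{equation}
b^\perp=U\oplus T_xN_0,
\quad\text{for all $x\in N_0$.}
\label{transv}
\end{equation}
As $k\geqs1$, there is a linear functional on $\R^{n+1}$ that vanishes on $U$ but not on $b^\perp$. By \eqref{transv} its restriction to $N_0$ has no critical point. Hence $N_0$ is not compact.
\end{proof}

The next lemma says that, locally, $L_w$ does not depend on $w$.

\begin{lemma}\label{lemprod}
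Suppose $k,l\geqs1$. Then there exist distinct points $w,w'\in q(H^n)$, and a point $z\in L_w\cap L_{w'}$, such that $L_w$ and $L_{w'}$ have the same germ at $z$.
\end{lemma}

\begin{proof}
Fix $x_0\in H^n$. By the constant rank theorem $x_0$ has an open neighbourhood $W$ whose image $P=p(W)$ is a $k$-dimensional submanifold of $\Sinf$. Let $x\in W$ and $w=q(x)$. By \eqref{kernels} the fibre $q^{-1}(w)$ is a submanifold on which $p$ has rank $k$, so $p\colon q^{-1}(w)\to L_w$ is a submersion. Therefore $p(W\cap q^{-1}(w))$ is an open subset of $L_w$. It is contained in $P$, which has the same dimension, so it is also open in $P$. Thus for every $x\in W$ the submanifolds $L_{q(x)}$ and $P$ have the same germ at $p(x)$.

Put $z=p(x_0)$. The tangent space of the fibre $p^{-1}(z)$ at $x_0$ contains $E^-$, which is non-zero, and on which $dq$ is injective. So there exists $x_1\in W\cap p^{-1}(z)$ with $q(x_1)\neq q(x_0)$. We may now take $w=q(x_0)$ and $w'=q(x_1)$.
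\end{proof}

\begin{theorem}\label{thmhoro}
Let $V$ be an analytic geodesic field on $H^n$. Then $A^2=1$ if and only if $V$ is horospherical.
\end{theorem}

\begin{proof}
We have seen that $A=\pm1$ for horospherical fields. Conversely suppose $A^2=1$, and assume for a contradiction that $k,l\geqs1$. Take $w,w',z$ as in Lemma \ref{lemprod}, and set:
$$
\Omega=\Sinf\setminus\{w,w'\}.
$$
Then $z\in\Omega$. Let $Z$ and $Z'$ be the components containing $z$ of $L_w\cap\Omega$ and $L_{w'}\cap\Omega$, respectively. By Lemma \ref{lemleaf} both are closed connected analytic $k$-dimensional submanifolds of $\Omega$.

We claim that $Z=Z'$. The set of points of $Z$ at which $Z$ and $Z'$ have the same germ is open in $Z$, and contains $z$. Let $y\in Z$ be a limit of such points. Then $y\in Z'$, since $Z'$ is closed in $\Omega$. Analytic functions defining $Z'$ near $y$ vanish on a non-empty open subset of a small connected neighbourhood of $y$ in $Z$, hence on all of that neighbourhood. As the dimensions agree, so do the germs at $y$. By connectedness $Z\subset Z'$, and the claim follows by symmetry.

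Next we claim that $w$ lies in the closure of $Z$. Let $L$ be the component of $L_w$ containing $z$, so that $Z$ is a component of $L\setminus\{w'\}$. By Lemma \ref{lemleaf}, $L$ is not compact. If $k\geqs2$ then $Z=L\setminus\{w'\}$. If $k=1$ then $L$ is diffeomorphic to $\R$, and $Z$ corresponds to either the whole line or an open half-line. In all cases $Z$ contains a sequence with no accumulation point in $L$. Since $\Sinf$ is compact and $L$ is closed in $\Sinf\setminus\{w\}$, this sequence converges to $w$.

Now $Z=Z'\subset L_{w'}$, and $L_{w'}$ is closed in $\Sinf\setminus\{w'\}$, which contains $w$. Therefore $w\in L_{w'}$. Interchanging the roles of $w$ and $w'$ gives $w'\in L_w$. So the geodesic with endpoints $w$ and $w'$ is an integral curve of $V$ with each of its two orientations, which is impossible.

Hence $l=0$ or $k=0$. If $l=0$ then $q$ is constant, say $q=[b]$ with $b$ future-pointing. The relation $\<\eta,x\>=-1$ then gives $\eta=b/\beta$, so $V=V_b$ by \eqref{horo}. If $k=0$ the same argument applies to $-V$.
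\end{proof}

\begin{theorem}\label{thmmain}
Let $n\geqs2$. No smooth unit vector field on $H^n$ is a harmonic map into the unit tangent bundle with the Sasaki metric.
\end{theorem}

\begin{proof}
Suppose $V$ is a harmonic map. By \eqref{horsplit} and Lemma \ref{lemint} it is an analytic geodesic field with $\Div V=0$, and by Proposition \ref{propinv} it satisfies $A^2=1$. Theorem \ref{thmhoro} shows that $V$ is horospherical. But then $\Div V=\pm(n-1)\neq0$.
\end{proof}

\begin{corollary}\label{corquot}
On a complete Riemannian manifold of constant negative sectional curvature, no unit vector field is a harmonic map.
\end{corollary}

\begin{proof}
Equations \eqref{vert} and \eqref{hor} are local, and are preserved when $(g,V)$ is replaced by $(a^2g,V/a)$ for a constant $a>0$. After rescaling, a solution would lift to the universal cover $H^n$.
\end{proof}

The proof of Lemma \ref{lemspec} needs the flow only for small $t$, so when $n$ is even there are no solutions even on an open subset of $H^n$. When $n$ is odd our argument uses completeness, to ensure that the sets $L_w$ are closed. It does not decide whether local solutions exist in odd dimensions $n\geqs5$.

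\section{Hopf Fields}\label{sechopf}

Now let $M=S^n$ with $n=2r+1\geqs3$. A {\sl Hopf field\/} is a field $V(x)=Jx$ where $J$ is an orthogonal complex structure on $\R^{n+1}$; equivalently, it is a Killing field of unit length. It is a geodesic field with $A^2=-1$.

For any geodesic field $V$ on $S^n$, the place of $\xi$ and $\eta$ is taken by the complex null vector:
$$
\zeta(x)=x+iV(x)\in\C^{n+1},
$$
and its conjugate. By \eqref{flow} we have $\zeta\circ\phi_t=e^{-it}\zeta$. So $\zeta/\sqrt2$ embeds $S^n$ in the unit sphere of $\C^{n+1}$ as a union of Hopf circles. Its image in $\C P^n$ is therefore a compact connected submanifold $B$ of real dimension $2r$, and $S^n\to B$ is the restriction to $B$ of the Hopf bundle. The following counterpart of Theorem \ref{thmhoro} may well be known; we include the short proof.

\begin{prop}\label{prophopf}
Let $V$ be a geodesic field on $S^n$. If $A^2=-1$ then $V$ is a Hopf field.
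\end{prop}

\begin{proof}
The tangent space of $B$ at $[\zeta(x)]$ has horizontal lift:
$$
d\zeta(E_x)=\{X+iAX:X\in E_x\}.
$$
If $A^2=-1$ then $i(X+iAX)=Y+iAY$ with $Y=-AX$. So $B$ is a complex submanifold of $\C P^n$, of complex dimension $r$, and is algebraic by Chow's theorem.

Up to sign, the Euler class of the circle bundle $S^n\to B$ is the restriction $h$ of the hyperplane class. The Gysin sequence shows that multiplication by $h$ is an isomorphism $H^j(B;\Z)\to H^{j+2}(B;\Z)$ for $0\leqs j\leqs2r-2$. Hence $h^r$ generates $H^{2r}(B;\Z)$, and $B$ has degree one. Therefore $B$ is the projectivisation of a complex linear subspace $T\subset\C^{n+1}$; see \cite[Chapter 1]{GH}. Now:
$$
T=\{\rho\,(x+iV(x)):\rho\geqs0,\ x\in S^n\},
$$
so $T$ is the graph of a real linear map $J$ of $\R^{n+1}$ that extends $V$. Since $\<Jx,x\>=0$ and $|Jx|=|x|$, this map is an orthogonal complex structure.
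\end{proof}

\begin{theorem}\label{thmhopf}
Let $V$ be a unit field on $S^n$ that is a harmonic map. Then $V$ is a Hopf field if any one of the following holds.
\par\noindent
{\rm(1)}\quad
On some non-empty open set, $\nabla V$ is diagonalisable over $\C$.
\par\noindent
{\rm(2)}\quad
For some Killing field $K$, the function $\<K,V\>$ is non-negative and not identically zero.
\par\noindent
{\rm(3)}\quad
The field $V$ is tangent to some great sphere of codimension two.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lemspec} the eigenvalues of $A$ are $\pm i$, so $A^2=-1$ on the given open set. By analyticity (Lemma \ref{lemint}) this holds everywhere, and Proposition \ref{prophopf} applies.

(2) Lemma \ref{lemspec} gives $\trace A^2=1-n$, so if $A^t$ is the transpose of $A$:
$$
|A+A^t|^2=2\bigl(|A|^2-(n-1)\bigr).
$$
Every Killing field on $S^n$ satisfies $\nabla^*\nabla K=(n-1)K$. Since $\nabla^*\nabla$ is self-adjoint, it follows from \eqref{vert} that:
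$$
0=\int_{S^n}\bigl(\<\nabla^*\nabla V,K\>-\<V,\nabla^*\nabla K\>\bigr)
=\frac12\int_{S^n}|A+A^t|^2\,\<K,V\>.
$$
So $A$ is skew-symmetric on the non-empty open set where $\<K,V\>>0$, and hence everywhere by analyticity. Therefore $\nabla V$ is skew-symmetric, and $V$ is a unit Killing field.

(3) Let $a,b$ be orthonormal vectors whose orthogonal complement cuts out the given great sphere $S$, and let $K(x)=\<a,x\>b-\<b,x\>a$. Then $K$ is a Killing field, and:
$$
\<K,V\>=\<a,x\>\<b,V\>-\<b,x\>\<a,V\>.
$$
If this vanishes at $x$ then some unit vector in the span of $x$ and $V(x)$ is orthogonal to $a$ and $b$. So the integral curve through $x$ meets $S$, and therefore lies in $S$. Thus $\<K,V\>$ has no zeros on the connected dense set $S^n\setminus S$, and (2) applies to $K$ or $-K$.
\end{proof}

When $n=3$ the two eigenvalues of $A$ are simple, so (1) is automatic and the theorem of Han and Yim is recovered. In higher dimensions equation \eqref{vert} cannot be dispensed with. For example, let $\pi\colon S^{4m+3}\to\mathbb HP^m$ be the quaternionic Hopf fibration, where $m\geqs1$, let $j$ be any smooth map from $\mathbb HP^m$ to the unit imaginary quaternions, and define:
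$$
V(x)=x\,j(\pi(x)).
$$
This is a geodesic field. Its flow maps each fibre of the Riemannian submersion $\pi$ isometrically to itself, and so preserves volume. Hence $V$ satisfies \eqref{hor}. If $j$ is non-constant, but constant on some open set and with image in an open hemisphere, then $V$ meets conditions (1) and (2) of Theorem \ref{thmhopf}. However it is not analytic, and so is not a Hopf field.

\end{document}
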